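\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corl}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem*{remk}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Free}{\mathrm{Free}}
\newcommand{\acts}{\curvearrowright}
\newcommand{\one}{\mathbf{1}}
\newcommand{\chiB}{\chi^\ast_{\mathrm{B}}}
\newcommand{\defeq}{\coloneqq}

\title{Borel fractional colorings via Heine--Borel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernshteyn proved that the Borel fractional chromatic number of a Schreier graph
of a free action is at most the reciprocal of the measurable independence number
of the corresponding graph on the Bernoulli shift. We give a short,
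self-contained proof with no error estimates: cover the complement of an
independent set by cylinders, keep finitely many of them by compactness, and
apply the union bound. We also shorten the passage from this theorem to its
application to free groups.
\end{abstract}

\maketitle

\section{Definitions and results}

A set of vertices in a simple undirected graph $G$ is \textbf{independent} if it
spans no edge. For $k \geq 1$, a \textbf{$k$-fold $\ell$-coloring} of $G$ is a
list of $\ell$ independent sets, possibly with repetitions, such that each
vertex lies in at least $k$ of them. Suppose that $G$ is a \textbf{Borel graph},
that is, adjacency is a Borel relation on a standard Borel space $V(G)$. The
\textbf{Borel fractional chromatic number} $\chiB(G)$ is the infimum of $\ell/k$
over all $k$-fold $\ell$-colorings of $G$ by Borel sets. It was first studied by
Meehan \cite{Mee}. Background can be found in \cite{SU} for finite graphs and in
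\cite{KM} for Borel graphs.

For a Borel probability measure $\mu$ on $V(G)$, write $\alpha_\mu(G)$ for the
supremum of the measures of $\mu$-measurable independent sets. Adding up the
measures of the sets in a coloring gives
\begin{equation}\label{eq:lower}
  \chiB(G) \,\geq\, 1/\alpha_\mu(G).
\end{equation}

Let $\Gamma$ be a countable group with identity $\one$, and let
$F \subseteq \Gamma$ be finite. A Borel action $\Gamma \acts X$ on a standard
Borel space is \textbf{free} if all its stabilizers are trivial. Its
\textbf{Schreier graph} $G(X,F)$ has as edges the pairs $\{x, \sigma \cdot x\}$
with $\sigma \in F$ and $\sigma \cdot x \neq x$. The \textbf{shift} action on the
compact space $2^\Gamma$ is defined by
$(\gamma \cdot y)(\delta) \defeq y(\delta\gamma)$. We write $\Free(2^\Gamma)$ for
the set of points with trivial stabilizer and $\beta$ for the fair coin product
measure on $2^\Gamma$, and we set
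\[
  \alpha_\beta \,\defeq\, \sup\{\beta(J) : J \subseteq \Free(2^\Gamma)
  \text{ is measurable and independent in } G(\Free(2^\Gamma),F)\}.
\]
The purpose of this note is to simplify the proof of the following result.

\begin{theo}[{Bernshteyn \cite[Theorem 1.1]{Ber}}]\label{theo:main}
For every countable group $\Gamma$, finite set $F \subseteq \Gamma$, and free
Borel action $\Gamma \acts X$ on a standard Borel space,
\begin{equation}\label{eq:upper}
  \chiB(G(X,F)) \,\leq\, 1/\alpha_\beta.
\end{equation}
When $\Gamma$ is infinite, equality holds for $X = \Free(2^\Gamma)$.
\end{theo}

The last assertion follows from \eqref{eq:lower} and \eqref{eq:upper}, because
$\beta(\Free(2^\Gamma)) = 1$ for infinite $\Gamma$.%
\footnote{Infinitude is implicit at this point in \cite{Ber}. It is needed: for
$\Gamma = F = \mathbb{Z}/2\mathbb{Z}$ the two sides are $2$ and $4$. For finite
$\Gamma$, equality is restored by conditioning $\beta$ on the free part. Indeed,
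let $A$ be a largest independent set in $G(\Gamma,F)$ and let $T \subseteq X$ be
a Borel set meeting each orbit once. Then $\alpha_\beta$ becomes $|A|/|\Gamma|$,
and the sets $A\gamma \cdot T$, $\gamma \in \Gamma$, form an $|A|$-fold
$|\Gamma|$-coloring.}
See Weilacher \cite{Wei} for a variant for regular trees and for applications to
graph homomorphisms.

The only earlier proof of Theorem~\ref{theo:main} known to us is the original
one \cite[\S2]{Ber}. It begins by approximating a measurable independent set $J$
by a clopen set. This destroys independence, so the clopen set is repaired by
deleting its conflicts. The measure lost in the repair is then estimated, using
the invariance of $\beta$ and an approximation tolerance that depends on $|F|$.

We avoid both the repair and the estimate by working with the \emph{complement}
of $J$. The complement meets every edge, and hence so does any family of
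cylinders that covers it. Meeting every edge is a statement about open covers of
$2^\Gamma$, so finitely many of the cylinders suffice, and discarding the rest
can only lower their total measure. This is the Heine--Borel argument familiar
from the construction of Lebesgue measure. It leaves a finite list of forbidden
patterns, to which the union bound applies. The only property of $\beta$ that we
use to prove \eqref{eq:upper} is its definition in terms of covers.

The other two ingredients are not new. One is the greedy coloring of Kechris,
Solecki, and Todorcevic \cite{KST}, which is quoted in \cite{Ber} and which we
prove in the form we need. The other is Bernshteyn's idea of averaging over all
ways to assign bits to finitely many colors; related devices appear in
\cite{AW} and \cite[Lemma 24]{BKO}. The complete proof is in
\S\ref{sec:proof}.

Our second simplification concerns the free group $\F_n$ on generators
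$\sigma_1, \ldots, \sigma_n$. Put
$G_n \defeq G(\Free(2^{\F_n}), \{\sigma_1, \ldots, \sigma_n\})$. Bernshteyn
answered a question of Meehan by showing that
$\chiB(G_n) = (2+o(1))\,n/\log n$. For this he combined
Theorem~\ref{theo:main} with the bounds on independent sets due to Lauer and
Wormald \cite{LW} and to Rahman and Vir\'ag \cite{RV}. The latter bound is
transferred to $G_n$ by means of the following comparison.

\begin{corl}[{Bernshteyn \cite[Lemma 3.3]{Ber}}]\label{corl:forest}
If $Q$ is an acyclic $2n$-regular Borel graph, then
$\alpha_\mu(Q) \geq \alpha_\beta(G_n)$ for every Borel probability measure $\mu$
on $V(Q)$.
\end{corl}

In \cite{Ber}, this is obtained from a theorem of Greb\'ik \cite{Gre} by
carrying out the averaging argument a second time, for partial actions and with
an auxiliary measure. In \S\ref{sec:corl} we deduce it from Greb\'ik's theorem
and the statement of Theorem~\ref{theo:main} alone. That section plays no part
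in the proof of Theorem~\ref{theo:main}.

\section{Proof of Theorem~\ref{theo:main}}\label{sec:proof}

Fix $\Gamma$, $F$, and a free Borel action $\Gamma \acts X$. Removing $\one$
from $F$ changes none of the graphs, so assume $\one \notin F$. We identify
$N \in \N$ with $\{0, \ldots, N-1\}$.

\begin{lemma}[{cf.\ \cite[Proposition 4.6]{KST}}]\label{lemma:greedy}
For every finite $D \subseteq \Gamma$, there are $N \in \N$ and a Borel map
$f \colon X \to N$ such that $f(\gamma \cdot x) \neq f(\delta \cdot x)$ for all
$x \in X$ and all distinct $\gamma, \delta \in D$.
\end{lemma}

\begin{proof}
Put $E \defeq DD^{-1} \setminus \{\one\} = E^{-1}$ and $N \defeq |E|+1$. View $X$
as a Borel subset of $\mathbb{R}$ and list the rational open intervals as
$U_0, U_1, \ldots$. At stage $i$, give each uncolored $x \in U_i$ with
$U_i \cap (E \cdot x) = \varnothing$ the least color in $N$ not yet used on
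$E \cdot x$. Each stage is Borel. Every $x$ is eventually colored, since
$E \cdot x$ is finite and, by freeness, omits $x$. No point of $E \cdot x$ is
colored at the same stage as $x$, so none gets the same color.
\end{proof}

A \textbf{pattern} is a function $p$ from a finite subset of $\Gamma$ to $2$.
Its \textbf{cylinder} $[p] \defeq \{y \in 2^\Gamma : y \text{ extends } p\}$ is
open and has measure $2^{-|p|}$, where $|p|$ is the size of the domain of $p$.
By the construction of $\beta$, the measure of a measurable set is the infimum
of the total measures of its countable covers by cylinders.

\begin{lemma}\label{lemma:patterns}
If $0 < \alpha < \alpha_\beta$, then there is a finite set $P$ of patterns such
that:
\begin{enumerate}
  \item[(a)] $\sum_{p \in P} 2^{-|p|} < 1 - \alpha$;
  \item[(b)] for all $y \in 2^\Gamma$ and $\sigma \in F$, at least one of $y$
  and $\sigma \cdot y$ extends a pattern in $P$.
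\end{enumerate}
\end{lemma}

\begin{proof}
Take an independent set $J \subseteq \Free(2^\Gamma)$ with $\beta(J) > \alpha$,
and cover $2^\Gamma \setminus J$ by the cylinders of a countable set $P$
satisfying (a). Since $y$ and $\sigma \cdot y$ are never both in $J$, (b) holds
too. Now (b) says that, for each of the finitely many $\sigma \in F$, the open
sets $[p]$ and $\sigma^{-1} \cdot [p]$ with $p \in P$ cover $2^\Gamma$. By
compactness, it remains true for a finite subset of $P$.
\end{proof}

To prove \eqref{eq:upper}, fix $0 < \alpha < \alpha_\beta$ and take $P$ from
Lemma~\ref{lemma:patterns}. Take $f \colon X \to N$ from
Lemma~\ref{lemma:greedy}, with $D$ the union of the domains of the patterns in
$P$. For $\varphi \colon N \to 2$ and $x \in X$, define
$y_{\varphi,x} \in 2^\Gamma$ by
$y_{\varphi,x}(\gamma) \defeq \varphi(f(\gamma \cdot x))$, and consider the Borel
set
\[
  I_\varphi \,\defeq\, \{x \in X : y_{\varphi,x} \text{ extends no pattern in } P\}.
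\]
Since $y_{\varphi,\sigma \cdot x} = \sigma \cdot y_{\varphi,x}$, this set is
independent by (b). Now fix $x$ and choose $\varphi$ uniformly at random. The
bits $y_{\varphi,x}(\gamma)$, $\gamma \in D$, are values of $\varphi$ at distinct
colors, so $y_{\varphi,x}$ extends a given $p \in P$ with probability $2^{-|p|}$.
By (a) and the union bound, $x \in I_\varphi$ with probability greater than
$\alpha$. Thus every point lies in more than $\alpha 2^N$ of the $2^N$ sets
$I_\varphi$, and $\chiB(G(X,F)) \leq 1/\alpha$. Letting $\alpha$ tend to
$\alpha_\beta$ finishes the proof. \qed

\section{Proof of Corollary~\ref{corl:forest}}\label{sec:corl}

We need the following approximate version of Petersen's $2$-factor theorem.

\begin{theo}[{Greb\'ik \cite[Theorem 0.2(III)]{Gre}}]\label{theo:Gre}
Suppose $Q$ is a $2n$-regular Borel graph, $\mu$ is a Borel probability measure
on $V(Q)$, and $\varepsilon > 0$. There exist Borel partial injections
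$q_1, \ldots, q_n$ of $V(Q)$ and a Borel set $C$ with
$\mu(C) \geq 1-\varepsilon$ such that, for each $x \in C$, the points
$q_i^{\pm 1}(x)$ are all defined and are exactly the $2n$ neighbors of $x$.
\end{theo}

Apply this to the acyclic graph $Q$. We extend the resulting partial action on
$C$ to a free action of $\F_n$ by attaching trees where edges are missing. This
is the standard globalization of a partial action (see \cite{PU} for the Borel
setting). The measure $\mu$ does not have to be invariant under the new action,
because Theorem~\ref{theo:main} involves no measure on $X$.

For a letter $s = \sigma_i^{\pm 1}$, write $q_s \defeq q_i^{\pm 1}$, and call $s$
\textbf{admissible} at $x \in C$ if $q_s(x) \in C$. Let
$X \subseteq \F_n \times C$ consist of the pairs $(w,x)$ such that either
$w = \one$ or the rightmost letter of the reduced word $w$ is not admissible at
$x$. Define
\[
  s \cdot (w,x) \,\defeq\,
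  \begin{cases}
    (\one, q_s(x)) & \text{if $w = \one$ and $s$ is admissible at $x$},\\
    (sw, x) & \text{otherwise}.
  \end{cases}
\]
The letters $s$ and $s^{-1}$ act as mutually inverse Borel maps $X \to X$, so we
have a Borel action of $\F_n$.

This action is free. Since $(w,x) = w \cdot (\one,x)$ for all $(w,x) \in X$, it
is enough to consider the points $(\one,x)$. Apply a nonempty reduced word to
such a point, one letter at a time. If every step is admissible, the second
coordinate follows a nonbacktracking walk in the forest $Q$, so it does not
return to $x$. Otherwise, the first coordinate differs from $\one$ from the
first inadmissible step onward.

The map $x \mapsto (\one,x)$ sends edges of $Q$ inside $C$ to edges of
$H \defeq G(X, \{\sigma_1, \ldots, \sigma_n\})$. Hence a Borel $k$-fold
$\ell$-coloring of $H$ pulls back to $\ell$ Borel independent sets of $Q$ that
cover $C$ at least $k$ times, which gives $\ell\,\alpha_\mu(Q) \geq k\,\mu(C)$.
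By Theorem~\ref{theo:main},
\[
  \alpha_\mu(Q) \,\geq\, \frac{1-\varepsilon}{\chiB(H)}
  \,\geq\, (1-\varepsilon)\,\alpha_\beta(G_n).
\]
As $\varepsilon > 0$ was arbitrary, the corollary follows. \qed

\begin{thebibliography}{BKO21}

\bibitem[AW13]{AW}
M.~Ab\'ert and B.~Weiss, \emph{Bernoulli actions are weakly contained in any
free action}, Ergodic Theory Dynam. Systems \textbf{33} (2013), 323--333.

\bibitem[BKO21]{BKO}
A.~Balliu, F.~Kuhn, and D.~Olivetti, \emph{Improved distributed fractional
coloring algorithms}, arXiv:2112.04405 (2021).

\bibitem[Ber22]{Ber}
A.~Bernshteyn, \emph{Borel fractional colorings of Schreier graphs},
Ann. H. Lebesgue \textbf{5} (2022), 1151--1160; arXiv:2105.11557.

\bibitem[Gre22]{Gre}
J.~Greb\'ik, \emph{Approximate Schreier decorations and approximate K\H{o}nig's
line coloring Theorem}, Ann. H. Lebesgue \textbf{5} (2022); arXiv:2110.01914.
Theorem numbering follows the preprint cited in \cite{Ber}.

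\bibitem[KM20]{KM}
A.\,S.~Kechris and A.\,S.~Marks, \emph{Descriptive Graph Combinatorics},
preprint (2020).

\bibitem[KST99]{KST}
A.\,S.~Kechris, S.~Solecki, and S.~Todorcevic, \emph{Borel chromatic numbers},
Adv. Math. \textbf{141} (1999), 1--44.

\bibitem[LW07]{LW}
J.~Lauer and N.~Wormald, \emph{Large independent sets in regular graphs of large
girth}, J. Combin. Theory Ser.~B \textbf{97} (2007), 999--1009.

\bibitem[Mee18]{Mee}
C.~Meehan, \emph{Definable combinatorics of graphs and equivalence relations},
Ph.D. thesis, California Institute of Technology, 2018.

\bibitem[PU17]{PU}
H.~Pinedo and C.~Uzc\'ategui, \emph{Borel globalizations of partial actions of
Polish groups}, arXiv:1702.02611 (2017).

\bibitem[RV17]{RV}
M.~Rahman and B.~Vir\'ag, \emph{Local algorithms for independent sets are
half-optimal}, Ann. Probab. \textbf{45} (2017), 1543--1577.

\bibitem[SU97]{SU}
E.\,R.~Scheinerman and D.\,H.~Ullman, \emph{Fractional Graph Theory},
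John Wiley \& Sons, 1997.

\bibitem[Wei26]{Wei}
F.~Weilacher, \emph{Borel homomorphisms from forests to Kneser graphs},
arXiv:2601.19045 (2026).

\end{thebibliography}

\end{document}
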